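\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\BB}{\mathbb}
\newcommand{\pf}{\noindent {\it Proof. }}
\newcommand{\qed}{\nopagebreak $\qquad$ $\square$ \vskip5pt}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\grad}{\vec\nabla}
\newcommand{\A}{\mathsf a}
\newcommand{\kk}{\mathsf k}
\newcommand{\lay}{\mathsf l}
\newcommand{\K}{{\cal K}}
\newcommand{\T}{{\cal T}}
\newcommand{\hole}{\rho^{\rm h}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\bf Quaternionic Analysis, Wheel Diagrams\\ and the Basso--Zhong Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
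\maketitle

\begin{abstract}
We determine the exponential growth of the sum of all conformal wheel diagrams
in four dimensions as the number $L$ of spokes tends to infinity.
This sum defines the scaling dimension $\Delta_L(g)$ of the operator
$\operatorname{tr}\phi_1^L$ in the planar fishnet field theory.
We prove that $\Delta_L(g)/L$ converges for every coupling $g$ below the
critical value, and that the limit is given by the integral equation which
Basso and Zhong predicted from the thermodynamic Bethe ansatz.
In particular, the limit has a phase transition at $g=1/2$ and decreases to zero
at the critical coupling.
The proof works directly with the Feynman integrals over the quaternions and
assumes neither the Bethe ansatz nor the completeness of any system of
eigenfunctions. The exclusion principle behind the Bethe equations appears as
the subharmonicity of a function of one complex variable.
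\end{abstract}

\section{Introduction}

The ladder diagrams are among the oldest families of four-dimensional Feynman
integrals known at every loop order \cite{UD}.
Frenkel and Libine \cite{FL} identified the first of them with the kernel of an
intertwining operator for the conformal group, and proposed that quaternionic
analysis and representation theory should account for Feynman integrals in
general. Libine \cite{L} carried this out for all box diagrams.
These results concern one integral at a time.
A field theory asks for more, namely for the sum of its diagrams to all orders
in the coupling constant.

In one interacting four-dimensional conformal theory this is a precise
mathematical question. The planar diagrams of the fishnet theory of
G\"urdo\u{g}an and Kazakov \cite{GK} are pieces of a square lattice, whose
integrability had been discovered by Zamolodchikov \cite{Z}.
The basic operator $\operatorname{tr}\phi_1^L$ of this theory is renormalized by
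the {\em wheel diagrams}: $L$ spokes leave the origin of the space of quaternions
$\BB H$ and are crossed by $n$ concentric wheels. Each of the $Ln$ crossings is
an integration point, and each edge is a Poisson kernel $1/N(X-Y)$.
A single wheel is a ladder closed into a loop.
Let $I_{L,n}(R)$ be this integral, taken over the shell $1 \le |X| \le e^R$.
The scaling dimension is defined by
\begin{equation} \label{Delta-intro}
{\cal Z}_L(g,R) = 1+\sum_{n \ge 1} g^{2Ln} I_{L,n}(R), \qquad
\Delta_L(g) = L - \lim_{R \to \infty} \frac1R \log {\cal Z}_L(g,R).
\end{equation}
For small $L$ it has been studied by means of Baxter equations \cite{GKKNS}.

In 2018 Basso and Zhong \cite{BZ} predicted the behavior of $\Delta_L(g)$ for
large $L$. Starting from the thermodynamic Bethe ansatz of ${\cal N}=4$
Yang--Mills theory (see also \cite{BFKZ}), they arrived at the equation
\begin{equation} \label{TBA}
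\chi(u) = \log g^2 - \epsilon(u)
+ \frac1{2\pi} \int_{\BB R} \bigl( \K(u-v) - \K_0(v) \bigr) \chi_+(v) \,dv,
\end{equation}
where $\chi_\pm=\max(\pm\chi,0)$, $\epsilon(u)=\log(u^2+\frac14)$, and,
with $\psi=\Gamma'/\Gamma$,
$$
\K(u) = 2\re \bigl( \psi(1+iu)+\psi(2+iu) \bigr), \qquad
\K_0(u) = 2\re \bigl( \psi(\tfrac12+iu)+\psi(\tfrac32+iu) \bigr).
$$
Their prediction (\cite{BZ}, equations (2.11)--(2.15)) is
\begin{equation} \label{main-intro}
\lim_{L \to \infty} \frac{\Delta_L(g)}L = 1 - \frac1\pi \int_{\BB R} \chi_+(u)\,du,
\qquad
0 < g < g_c = \frac{\Gamma(\frac34)}{\sqrt\pi\,\Gamma(\frac54)} \approx 0.763.
\end{equation}
The endpoint $g_c$ is the constant that Zamolodchikov had found for periodic
lattices. The behavior of (\ref{main-intro}) near $g_c$ led Basso and Zhong to
propose that large fishnets are described by a sigma model with target $AdS_5$.

In this paper we prove (\ref{main-intro}); see Theorem \ref{main}.
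For $g<1/2$ the formula says that the wheels do not contribute, and this follows
from Hardy's inequality and a trace estimate.
For $g>1/2$ the sum is governed by diagrams in which the number of wheels is
proportional to $R$, and we know of no earlier proof for any such $g$.
Boundary conditions matter here. The large fishnets attached to four points,
analyzed in \cite{BDKKZ}, have a different growth rate from the periodic ones.

The idea of the proof comes from complex analysis.
A function supported in an interval of length $R$ has a Fourier transform of
exponential type, and subharmonicity limits the density of its zeros.
This is one way to see that only so many free fermions fit in a box.
We read a wheel diagram one spoke at a time, so that the $n$ wheels become $n$
interacting particles in the box $0 \le \log|X| \le R$.
The operator which adds a spoke belongs to a commutative family $Q_\alpha$, and
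each point of the joint spectrum determines a density $\rho$ on the real line.
We attach to $\rho$ and $R/n$ an explicit function on a strip, and show that
{\em the densities which fit in the box are those for which this function is
subharmonic}. Its Laplacian is the density of holes in the Bethe equations, and
(\ref{TBA}) is the dual of the resulting linear extremal problem.

Several of our tools are known. The operators $Q_\alpha$, their exchange
relations and their layer-by-layer eigenfunctions go back to Derkachov,
Korchemsky and Manashov \cite{DKM} in two dimensions, and to Derkachov and
Olivucci \cite{DO} in four. Product formulas for overlaps of such eigenfunctions
appear in \cite{DM} and \cite{O}. The difference equation is obtained by the
method of Pasquier and Gaudin \cite{PG}, the product form of our wave packets
follows Sklyanin \cite{Sk}, and the estimate for the logarithmic gas is of a
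standard type (cf.\ \cite{BG}). We prove the versions that we need.
The completeness of the eigenfunctions, conjectured in \cite{DO}, is not used.
The new ingredients are the exclusion principle of Section \ref{upper} and the
wave packets of Section \ref{lower}, which show that it is sharp.

In Section \ref{wheels} we express the wheel integrals as traces, solve equation
(\ref{TBA}) and state the main theorem.
In Section \ref{family} we construct the operators $Q_\alpha$ and describe their
joint spectrum. Sections \ref{upper} and \ref{lower} contain the upper and the
lower bound. In Section \ref{conclusion} we sum over the number of wheels and
list some questions that remain open.

\section{Wheel Diagrams and the Integral Equation} \label{wheels}

\subsection{Notations and the Star-Triangle Relation}

For $X \in \BB H$ let $N(X)=XX^+=|X|^2$. We denote by $\square$ and $\grad$ the
Euclidean Laplacian and gradient, and use the measure
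$dX=\pi^{-2}dx^0dx^1dx^2dx^3$. Put
$$
[X,Y]^b = N(X-Y)^{-b}, \qquad [X,Y]=[X,Y]^1, \qquad
\A(b) = \frac{\Gamma(2-b)}{\Gamma(b)},
$$
so that $\A(b)\A(2-b)=1$ and $\A(1)=1$. The letter $C$ denotes constants which
may change from line to line and, unless stated otherwise, do not depend on $n$,
$L$ or $R$.

If $0<\re b_j<2$ and $b_1+b_2+b_3=4$, we have the star-triangle relation
\cite{DPP}
\begin{equation} \label{STR}
\int_{\BB H} \prod_{j=1}^3 [X,Y_j]^{b_j} \,dX = \A(b_1)\A(b_2)\A(b_3) \,
[Y_2,Y_3]^{2-b_1} [Y_1,Y_3]^{2-b_2} [Y_1,Y_2]^{2-b_3}.
\end{equation}
It remains valid with one point at infinity, if the factors containing that
point are omitted. We also use Hardy's inequality
$\int [X,Y] \,|f(X)|^2 dX \le \int |\grad f|^2 dX$, and Landau's theorem
(\cite{W}, Chapter II): if an integral $\int e^{\alpha\xi} d\nu(\xi)$ with
$\nu \ge 0$ converges for $\alpha$ in an open interval, and its value continues
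holomorphically to a neighborhood of a larger interval, then it converges on the
larger interval and equals the continuation.

\subsection{Wheel Integrals as Traces}

For $X=(X_1,\dots,X_n) \in \BB H^n$ let
$$
\omega(X) = \prod_{j=2}^n [X_j,X_{j-1}], \qquad \Omega(X) = [X_1,0]\,\omega(X),
\qquad {\cal L}_n = L^2(\BB H^n, \Omega(X)dX).
$$
Thus $\Omega$ is the weight of one spoke. For $L \ge 4$ the wheel integral is
$$
I_{L,n}(R) = \int \prod_{l \in \BB Z/L} \Bigl( \Omega(X^{(l)})
\prod_{j=1}^n [X^{(l)}_j, X^{(l+1)}_j] \,dX^{(l)} \Bigr),
$$
taken over $1 \le |X_j^{(l)}| \le e^R$. We define ${\cal Z}_L(g,R)$ by
(\ref{Delta-intro}). Since $N(X-Y) \le 4N(Y)$ for $|X| \le |Y|$, placing the
first wheels in an inner shell and the others in an outer one gives
${\cal Z}_L(g,R+R') \ge 4^{-L}{\cal Z}_L(g,R){\cal Z}_L(g,R')$.
Hence the limit in (\ref{Delta-intro}) exists in $[0,\infty]$.

The operator which adds a spoke is
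$$
(Vf)(X) = \int \prod_{j=1}^n [X_j,Y_j] \, f(Y)\,\Omega(Y)dY.
$$
Let ${\cal S}_n$ be the completion of $C_c^\infty(\BB H^n)$ in the norm
$\|f\|_{\cal S}^2 = 4^{-n} \int |\grad_1 \cdots \grad_n f|^2 dX$.
Hardy's inequality, applied in $X_n, \dots, X_1$ successively, gives an embedding
$\iota: {\cal S}_n \to {\cal L}_n$ of norm at most $2^n$. It has dense image.
Since $-\square \int [X,Y] f(Y) dY = 4f$, we have $V=\iota\iota^*$.
So $V$ is positive and injective, and $\|V\| \le 4^n$.
It commutes with the unitary dilations $f(X) \mapsto c^nf(cX)$.
Let $\one$ be the indicator of the set where $1 \le |X_j| \le e^R$ for all $j$,
and put
\begin{equation} \label{E}
E_n(R) = \|\one V \one\| = \sup \{ \|\one f\|^2 ;\: \|f\|_{\cal S}=1 \} \le 4^n.
\end{equation}

\begin{lem} \label{trace}
For $L \ge 4$ we have
$E_n(R)^L \le I_{L,n}(R) \le C^{n+R} E_n(R)^{L-4}$.
\end{lem}

\pf
We have $I_{L,n}=\tr (\one V\one)^L$, so it is enough to show that
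$I_{4,n}(R) \le C^{n+R}$. For this we read the diagram one wheel at a time.
For $\beta \in [0,2)^4$ consider the operator
$$
\prod_{l \in \BB Z/4} (-\square_l)^{-\beta_l/2} \cdot
\prod_{l \in \BB Z/4} |X_l-X_{l-1}|^{-\beta_l}
\qquad \text{on $L^2(\BB H^4)$}.
$$
If one $\beta_l$ vanishes, it is a product of three operators of the form
$(-\square)^{-b/2}|X-Y|^{-b}$, $0 \le b<2$, which are bounded by the
Stein--Weiss inequality \cite{SW}. Imaginary powers of all the factors are
unitary. By complex interpolation between the cyclic shifts of
$(\frac43,\frac43,\frac43,0)$, the operator is bounded for $\beta=(1,1,1,1)$.
Hence, with $\mathsf r(X)=\prod_l [X_l,X_{l-1}]$, the kernel
$\mathsf r(X)^{1/2} \prod_l [X_l,Y_l] \,\mathsf r(Y)^{1/2}$ defines a bounded
operator $B$ on $L^2(\BB H^4)$. Now $I_{4,n}(R) \le \langle f, B^{n-1}f \rangle$,
where $f$ is $\mathsf r^{1/2}$ restricted to $|X_l| \le e^R$, and
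$\|f\|^2 = Ce^{8R}$.
\qed

\subsection{The Integral Equation and Admissible Densities}

Write $h=\log g^2$ and $\T\eta = \eta - \frac1{2\pi}\K*\eta$.
Both $\K$ and $\K_0$ are of the form $2\epsilon+O(1)$. The functions
$$
\phi_c(u) = \frac{\cosh(\pi u/2)}{\sqrt2 \cosh \pi u}, \qquad
\chi_c(u) = \log \frac{\sqrt2\cosh(\pi u/2)+1}{\sqrt2\cosh(\pi u/2)-1}
$$
from \cite{BZ} are positive, even and decreasing in $|u|$. Their Fourier
transforms are $\cosh(t/2)/\cosh t$ and $2\pi\sinh(t/2)/(t\cosh t)$.
Gauss's integral for $\psi$ gives the following facts. First,
$$
\T\phi_c = -\frac{\K_0}{2\pi}, \qquad \T\chi_c=-\epsilon, \qquad
h_c := \int \epsilon\,\phi_c = \log g_c^2 .
$$
In particular $\chi_c$ solves (\ref{TBA}) for $h=h_c$.
Second, on bounded exponentially decaying functions with integral zero,
$\T$ is the Fourier multiplier $(1+e^{-2|t|})/(1-e^{-|t|}) \ge 1$.
For such functions,
\begin{equation} \label{inverse}
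\T\eta - \kappa*\T\eta = \eta, \qquad \text{where} \quad
\hat\kappa(t) = e^{-|t|/2} \,\frac{\cosh(t/2)}{\cosh t}.
\end{equation}
The function $\kappa$ is the convolution of $\phi_c$ with a Cauchy density.
So it is a probability density, even and decreasing in $|u|$.

\begin{df}
For a probability measure $\rho$ on $\BB R$ with $\int \epsilon\,d\rho<\infty$
and a real number $\tau$, the {\em hole density} is the signed measure
$$
\hole = \frac\tau\pi - \frac{\K_0}{2\pi} - \T\rho.
$$
The pair $(\rho,\tau)$ is {\em admissible} if $\rho$ has a bounded compactly
supported density, $\tau>0$ and $\hole \ge 0$. We put
$$
{\cal F}(h) = \sup \Bigl\{ \frac1\tau \Bigl( h-\int \epsilon\,d\rho \Bigr) ;\:
(\rho,\tau) \text{ is admissible} \Bigr\}.
$$
\end{df}

Let $\chi$ solve (\ref{TBA}), with $\chi_+$ continuous and exponentially
decaying, and let $m=\frac1\pi\int\chi_+$. The equation reads
$\T\chi_+ = h - \frac1{2\pi}\int\K_0\chi_+ - \epsilon + \chi_-$.
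Integrating it against $\rho$ we obtain, for any pair $(\rho,\tau)$,
\begin{equation} \label{duality}
h - \int \epsilon\,d\rho = \tau m - \int \chi_+ \,d\hole - \int \chi_- \,d\rho.
\end{equation}

\begin{prop} \label{equation}
For $-\log4<h<h_c$, equation (\ref{TBA}) has a unique solution such that $\chi_+$
is continuous and compactly supported. It is even, and $\{\chi>0\}$ is an
interval $(-B,B)$. We have $\frac1\pi\int\chi_+={\cal F}(h)$, and ${\cal F}$ is a
convex increasing bijection from $(-\log4,h_c)$ onto $(0,1)$.
For $h>h_c$ we have ${\cal F}(h)=+\infty$.
\end{prop}

\pf
We first show that each $m \in (0,1)$ is the mass of a solution for some $h<h_c$.
Minimize $\frac12\int\eta\,\T\eta+\int\epsilon\eta$ over $\eta \ge 0$ with
$\int\eta=\pi m$. This functional equals
$$
\frac12\int\eta^2 + \iint \Bigl( \frac{\epsilon(u)+\epsilon(v)}{2\pi m}
- \frac{\K(u-v)}{4\pi} \Bigr) \eta(u)\eta(v)\,du\,dv.
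$$
Since $\K(u-v) \le 2\epsilon(u)+2\epsilon(v)+C$ and $m<1$, the kernel is bounded
below and tends to $+\infty$ at infinity. So a minimizing sequence is tight and
bounded in $L^2$, and a minimizer exists by lower semicontinuity.
It satisfies $\eta=\chi_+$, where $\chi=c-\epsilon+\frac1{2\pi}\K*\eta$ for some
constant $c$. Thus $\chi$ solves (\ref{TBA}) for some $h$, and
$\chi \le C-(1-m)\epsilon$. For the pair $(\phi_c,0)$ we have $\hole=0$, so
(\ref{duality}) gives $h<h_c$.

Next let $\chi$ be any solution with $h<h_c$ and with nonempty compact
$S=\operatorname{supp}\chi_+$. We show that its mass $m$ equals ${\cal F}(h)$.
By (\ref{duality}), ${\cal F}(h) \le m$. Since $\T \ge 1$ on functions with
integral zero, the functional $\frac12\int\rho\,\T\rho+\frac1{2\pi}\int\K_0\rho$
has a minimum on $\{\rho \in L^2(S);\: \int\rho=1\}$.
The minimizer is bounded, and $\hole=0$ on $S$ for a suitable real $\tau$.
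The function $\hole=\tau/\pi+\T(\phi_c-\rho)$ is bounded and tends to $\tau/\pi$
at infinity. By (\ref{inverse}),
\begin{equation} \label{walk}
\rho+\hole = \phi_c+\kappa*\hole.
\end{equation}
So the negative part $y$ of $\hole$ is bounded, vanishes on $S$ and satisfies
$y \le \kappa*y$. The random walk with step density $\kappa$ is recurrent by the
Chung--Fuchs criterion \cite{CF}, because $\int_0^1dt/(1-\hat\kappa(t))=\infty$.
Along this walk $y$ is a bounded submartingale which vanishes infinitely often.
Hence $y=0$. Now $\tau \ge 0$, and $\rho \ge 0$ by (\ref{walk}).
Both integrals on the right of (\ref{duality}) vanish, so
$h-\int\epsilon\rho=\tau m$. On the other hand, (\ref{duality}) for $\chi_c$,
which has mass $1$, gives $h_c-\int\epsilon\rho \le \tau$.
Therefore $\tau>0$ and ${\cal F}(h)=m$.

The function ${\cal F}$ is convex, and ${\cal F}(h_c) \le 1$ by (\ref{duality})
for $\chi_c$. Every bounded compactly supported probability density is admissible
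for large $\tau$. So ${\cal F}(h)>0$ exactly when $h>\min\epsilon=-\log4$.
It follows that ${\cal F}$ increases strictly on $(-\log4,h_c]$.
Together with the previous two paragraphs, this proves the existence of a
solution for each $h \in (-\log4,h_c)$ and the claim about the range.
Two solutions $\chi,\tilde\chi$ with the same $h$ have the same mass. Then
$\eta=\chi_+-\tilde\chi_+$ satisfies
$\int\eta^2 \le \int\eta\,\T\eta=\int\eta(\chi_--\tilde\chi_-) \le 0$.
So the solution is unique, and hence even.

Let $w=-\chi'$. It is continuous, odd, and tends to zero at infinity.
Differentiating (\ref{TBA}) gives $\chi_-'=\T(\chi_+-\chi_c)'$, and
(\ref{inverse}) yields
$$
w(u) = -\chi_c'(u) + \int_{v>0,\: \chi(v)<0}
\bigl( \kappa(u-v)-\kappa(u+v) \bigr) w(v)\,dv.
$$
For $u>0$ the first term is positive, and the kernel is nonnegative with mass at
most one. So $w$ has no negative minimum on $(0,\infty)$, and then $w>0$ there.
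Thus $\{\chi>0\}$ is an interval.

Finally, let $\rho_B$ be the normalized restriction of $\phi_c$ to $[-B,B]$.
As $B \to \infty$, $\T(\phi_c-\rho_B) \to 0$ uniformly. So $(\rho_B,\tau_B)$ is
admissible for some $\tau_B \to 0$, while $\int\epsilon\rho_B \to h_c$.
Hence ${\cal F}(h)=\infty$ for $h>h_c$.
\qed

For $g \le 1/2$ we take the solution $\chi=h-\epsilon$, for which $\chi_+=0$.
We can now state the main result.

\begin{thm} \label{main}
Let $0<g<g_c$ and let $\chi$ be the solution of (\ref{TBA}). Then, as $L$ and $R$
tend to infinity independently,
$$
\frac1{LR} \log {\cal Z}_L(g,R) \to \frac1\pi \int_{\BB R} \chi_+(u)\,du.
$$
In particular (\ref{main-intro}) holds. The limit of $\Delta_L(g)/L$ equals $1$
for $g \le 1/2$, and decreases continuously and strictly from $1$ to $0$ on
$1/2<g<g_c$. If $g>g_c$, then $\frac1{LR}\log{\cal Z}_L(g,R) \to +\infty$.
\end{thm}

\section{A Commutative Family of Integral Operators} \label{family}

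\subsection{The Exchange Relation}

For $X \in \BB H^n$ define
$$
\kk_\alpha(X;Y_0,\dots,Y_n) = \prod_{j=1}^n [X_j,Y_{j-1}]^\alpha [X_j,Y_j]^{1-\alpha},
$$
and let $\lay_\alpha(X;Y_0,\dots,Y_{n-1})$ be the same product without the factor
containing $Y_n$.

\begin{lem} \label{exchange}
Let $0<\alpha,\beta<1$, $\sigma=\alpha+\beta-1>0$, and let $\theta,\theta' \ge 0$
with $\theta+\theta'=1$. Put
$d\varpi(X)=[X_1,Y_0]^\theta [X_1,Y_0']^{\theta'} \omega(X)dX$. Then
\begin{multline} \label{ex1}
\int_{\BB H^{n+1}} \lay_\alpha(X;Y)\,\lay_\beta(X;Y')\,d\varpi(X) \\
= \A(\alpha+\theta)\A(\beta+\theta')\A(2-\sigma)\,[Y_0,Y_0']^\sigma
\int_{\BB H^n} \kk_{1-\beta}(W;Y)\,\kk_{1-\alpha}(W;Y')\,d\varpi(W),
\end{multline}
where the last integral is $1$ if $n=0$. For $\theta=1$ we also have
\begin{equation} \label{ex2}
\int_{\BB H^n} \kk_\alpha(X;Y)\,\lay_\beta(X;Y')\,d\varpi(X) = [Y_0,Y_0']^\sigma
\int_{\BB H^n} \kk_{1-\beta}(W;Y)\,\lay_{1-\alpha}(W;Y')\,d\varpi(W).
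\end{equation}
\end{lem}

\pf
All integrands are positive, so we may integrate in any order.
Let $b,b',c,c' \in (0,2)$ satisfy $b+b'=2+\sigma$ and $c+c'=2-\sigma$. Evaluating
$\iint [X,P]^b[X,P']^{b'}[X,W]^{2-\sigma}[W,S]^{2-c'}[W,S']^{2-c}dXdW$
in two ways by (\ref{STR}), we get
\begin{multline} \label{cross}
[S,S']^\sigma \int [X,P]^b[X,P']^{b'}[X,S]^c[X,S']^{c'}dX \\
= \A(b)\A(b')\A(c)\A(c')\,[P,P']^\sigma
\int [W,P]^{2-b'}[W,P']^{2-b}[W,S]^{2-c'}[W,S']^{2-c}dW.
\end{multline}
Put $\gamma_\alpha=\A(1+\alpha)\A(2-\alpha)$. For $n=0$, (\ref{ex1}) is
(\ref{STR}) with a point at infinity. For $n \ge 1$ we make four moves.

First, for $1 \le j \le n$ replace the triangle
$[X_j,X_{j+1}][X_{j+1},Y_j]^\alpha[X_j,Y_j]^{1-\alpha}$ by the star
$\gamma_\alpha^{-1}\int [U_j,Y_j][U_j,X_j]^{2-\alpha}[U_j,X_{j+1}]^{1+\alpha}dU_j$.

Second, integrate over $X_{n+1}$. This gives
$\A(1+\alpha)\A(\beta)\A(2-\sigma)[U_n,Y_n']^\sigma$.

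Third, apply (\ref{cross}) to $X_n,\dots,X_1$ in turn, with
$(S,S')=(U_j,Y_j')$, $(c,c')=(2-\alpha,1-\beta)$ and
$(P,P')=(U_{j-1},Y'_{j-1})$, where $U_0=Y_0$.
For $j>1$ we have $(b,b')=(1+\alpha,\beta)$, and the constant is
$\gamma_\alpha/\gamma_\beta$.
For $j=1$ we have $(b,b')=(\alpha+\theta,\beta+\theta')$, and the constant has the
extra factor $\A(\alpha+\theta)\A(\beta+\theta')/(\A(1+\alpha)\A(\beta))$.

Fourth, integrate over the $U_j$. For $j<n$ this gives
$\gamma_\beta[W_j,W_{j+1}][W_{j+1},Y_j]^{1-\beta}[W_j,Y_j]^\beta$, and for $j=n$ it
gives $\gamma_\beta[W_n,Y_n]^\beta$. Collecting the factors we obtain (\ref{ex1}).

For (\ref{ex2}) there are $n-1$ triangles. The second move is replaced by
(\ref{cross}) for $X_n$, with $(S,S')=(Y_n,\infty)$ and
$(c,c')=(1-\alpha,2-\beta)$, where the constant is $1$. The other moves are the
same.
\qed

\subsection{The Operators and Their Eigenfunctions}

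For a function $f$ on $\BB H^n$ put
$$
(Q_\alpha f)(X) = \int \kk_\alpha(X;0,Y)f(Y)\Omega(Y)dY, \qquad
(\Lambda_\alpha f)(X) = \int \lay_\alpha(X;0,Y)f(Y)\Omega(Y)dY.
$$
The first is a function on $\BB H^n$ and the second on $\BB H^{n+1}$.
Note that $Q_0=V$. Let $Q^t_\alpha$ be the operator with the transposed kernel.
The conformal inversion, which acts in each variable as on the harmonic functions
in \cite{FL}, gives a unitary involution of ${\cal L}_n$:
$$
(Jf)(X) = \prod_{j=1}^n N(X_j)^{-1} \cdot f(X_n^{-1},\dots,X_1^{-1}).
$$
From $N(X^{-1}-Y^{-1})=N(X-Y)/(N(X)N(Y))$ we obtain
\begin{equation} \label{J}
JQ_\alpha J=Q_\alpha^t, \qquad J\Lambda_\alpha J=\Lambda_{1-\alpha}.
\end{equation}

We have $\kk_\gamma(X;0,Y)=[X_1,0]^\gamma\,\lay_{1-\gamma}(Y;X)$ and
$\lay_\alpha(X;0,W)=[X_1,0]^\alpha\,\kk_{1-\alpha}(W;X)$.
So Lemma \ref{exchange} with $\theta=1$, $\beta=1-\gamma$ and $Y'=X$ shows that,
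for $0<\gamma<\alpha<1$ and on nonnegative functions,
\begin{equation} \label{commute}
Q_\gamma Q_\alpha=Q_\alpha Q_\gamma, \qquad
Q_\gamma\Lambda_\alpha=\lambda(\gamma,\alpha)\Lambda_\alpha Q_\gamma,
\end{equation}
where $\lambda(\gamma,\alpha)=\A(1+\alpha)\A(1-\gamma)\A(2+\gamma-\alpha)$.
For $s \in \BB C^n$ with $|\re s_j|<\frac12$ define
$$
\Phi_s = \prod_{j=1}^n (\tfrac14-s_j^2)^{1-j} \cdot
\Lambda_{\frac12-s_n} \cdots \Lambda_{\frac12-s_1} 1.
$$
Then $J\Phi_s=\Phi_{-s}$. For real $s$ the function $\Phi_s$ is positive, and
\begin{equation} \label{eigen}
Q_\gamma\Phi_s = \prod_{j=1}^n \lambda(\gamma,\tfrac12-s_j) \cdot \Phi_s
\end{equation}
whenever $0<\gamma<\frac12-s_j$ for all $j$.
We write $\tilde f=\Omega^{1/2}f$, and $X-Z=(X_1-Z,\dots,X_n-Z)$ for
$Z \in \BB H$. Let
$$
\mathsf b(t)=\frac{\Gamma(-t)}{\Gamma(2+t)}, \qquad
c_n(t)=\frac{\Gamma(1+t)}{\Gamma(1-t)}
\biggl( \frac{\Gamma(\frac12+t)}{\Gamma(\frac32-t)} \biggr)^{n-1}.
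$$

\begin{prop} \label{overlap}
If $Z \ne 0$ and $\re(s_j+s_k')<0$ for all $j,k$, then
$$
\int \tilde\Phi_s(X)\tilde\Phi_{s'}(X-Z)\,dX
= \prod_{j=1}^n N(Z)^{s_j+s_j'}c_n(s_j)c_n(s_j')
\prod_{j,k=1}^n \mathsf b(s_j+s_k'),
$$
and all the integrals involved converge absolutely.
\end{prop}

\pf
It is enough to treat real $s,s'$, since they dominate the complex case and both
sides are holomorphic. Apply (\ref{ex1}) to the outer layers, with
$\theta=\theta'=\frac12$, $Y_0=0$, $Y_0'=Z$, $\alpha=\frac12-s_n$ and
$\beta=\frac12-s_n'$. This produces the factor
$\A(1-s_n)\A(1-s_n')\mathsf b(s_n+s_n')N(Z)^{s_n+s_n'}$. It also applies
$Q_{1-\beta}$ and $Q_{1-\alpha}$ to the two functions of $n-1$ variables that
remain. Now use (\ref{eigen}), where
$$
\lambda(\tfrac12+s_n',\tfrac12-s_j)
= \A(\tfrac32-s_j) \cdot (\tfrac14-s_n'^2)\,\A(\tfrac32-s_n') \cdot
\mathsf b(s_j+s_n'),
$$
and conclude by induction on $n$.
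\qed

In particular, for almost every $X$ the value $\Phi_s(X)$ is finite for all real
$s$ (by H\"older's inequality it suffices to check rational $s$), and it is
holomorphic in $s$. By Landau's theorem, (\ref{eigen}) extends to
$-1<\gamma<\min_j(\frac12-s_j)$. Taking $\gamma=0$ and continuing in $s$, we get
\begin{equation} \label{V-eigen}
V\Phi_s=\prod_{j=1}^n(\tfrac14-s_j^2)^{-1} \cdot \Phi_s.
\end{equation}

\begin{prop} \label{normal}
For $-1<\re\alpha<\frac12$ the operators $Q_\alpha$ are bounded on ${\cal L}_n$,
depend holomorphically on $\alpha$, and commute with each other and with their
adjoints. The normalized operators $\hat Q_\alpha=\A(1-\alpha)^{-n}Q_\alpha$
satisfy
\begin{equation} \label{inversion}
\hat Q^t_{-1-\alpha} \hat Q_\alpha=V, \qquad -1<\re\alpha<0.
\end{equation}
\end{prop}

\pf
For real $\alpha$, the positive function $\Phi_0$ is an eigenfunction of
$Q_\alpha$ and, by (\ref{J}), of $Q_\alpha^t$. Schur's test gives
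$\|Q_\alpha\| \le \lambda(\re\alpha,\frac12)^n$ for all $\alpha$ in the strip.
Holomorphy follows, and commutativity follows from (\ref{commute}) by analytic
continuation.

Let $\beta=-1-\alpha$. In
$\int \kk_\beta(X;0,Y')\kk_\alpha(X;0,Y)\Omega(X)dX$ the powers of $[X_1,0]$
cancel. So $X_1$ is the center of a star with ends $Y_1,Y_1',X_2$ and exponents
$1-\alpha,1-\beta,1$. Integrating it gives $\A(1-\alpha)\A(1-\beta)[Y_1,Y_1']$ and
cancels the edges from $X_2$ to $Y_1$ and $Y_1'$. Repeating this for
$X_2,\dots,X_n$ proves (\ref{inversion}).

For $\re\alpha=-\frac12$ this says $\hat Q_\alpha^*\hat Q_\alpha=V$.
Conjugating the same identity for $\bar\alpha$ by $J$ gives
$\hat Q_\alpha\hat Q_\alpha^*=V$. So these operators are normal, and by Fuglede's
theorem their adjoints commute with every $Q_\gamma$.
Analytic continuation in $\bar\alpha$ finishes the proof.
\qed

\subsection{A Difference Equation and the Joint Spectrum}

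Let ${\cal P}$ be the span of $1,x^0,\dots,x^3,N(X)$. It is the six-dimensional
representation of $\mathfrak{sl}(2,\BB H) \simeq \mathfrak{so}(5,1)$.

\begin{lem} \label{Baxter}
There is a differential operator $p(\alpha)$ on $\BB H^n$ with polynomial
coefficients, which is a monic polynomial of degree $2n$ in $\alpha$, such that
$$
p(\alpha)\,\kk_\alpha(\,\cdot\,;0,Y)
=\bigl( \alpha(\alpha-1) \bigr)^n\,\kk_{\alpha-1}(\,\cdot\,;0,Y).
$$
For $0<\re\alpha<1$ and distinct points $0,Y_1,\dots,Y_n$ this holds in the sense
of distributions.
\end{lem}

\pf
Each $\xi \in {\cal P}$ satisfies
$\xi(W)=\xi(X)-(X-W)\cdot\grad\xi(X)+\frac18N(X-W)\square\xi$. Hence the operator
$$
{\cal D}_\xi=\tfrac14\xi\,\square-\tfrac\alpha2\,\grad\xi\cdot\grad
+\tfrac18\alpha(\alpha-1)(\square\xi)
$$
sends $N(X-Y')^{\alpha-1}$ to $\alpha(\alpha-1)\xi(Y')N(X-Y')^{\alpha-2}$.
Define $({\cal M}\xi)(W)=N^{1-\alpha}{\cal D}_\xi N^\alpha$, where $N=N(X-W)$.
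We have
$$
N^{1-\alpha}\square N^\alpha=N\square+4\alpha(X-W)\cdot\grad+4\alpha(\alpha+1),
\qquad N^{1-\alpha}\grad N^\alpha=N\grad+2\alpha(X-W).
$$
So ${\cal M}\xi$, as a function of $W$, is an element of ${\cal P}$ whose
coefficients are differential operators in $X$. It is quadratic in $\alpha$, with
leading term $\alpha^2\xi(W)$. By construction,
$$
({\cal M}\xi)(Y) \bigl( [X,Y]^\alpha[X,Y']^{1-\alpha} \bigr)
=\alpha(\alpha-1)\,\xi(Y')\,[X,Y]^{\alpha-1}[X,Y']^{2-\alpha}.
$$
Let ${\cal M}_j$ be this operator in the variable $X_j$, and take
$p(\alpha)=({\cal M}_1\cdots{\cal M}_n1)(0)$. The identity follows by applying the
last formula for $j=1,\dots,n$. The operator has order two in each variable, and
for $0<\re\alpha<1$ each factor of $\kk_\alpha$ has locally integrable second
derivatives. This gives the last assertion.
\qed

By the spectral theorem we can identify ${\cal L}_n$ with a space $L^2(\Theta)$,
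by a map $f \mapsto \hat f$, so that each $\zeta \in \Theta$ defines a character
of the $C^*$-algebra generated by the $Q_\alpha$, and $Q_\alpha$ becomes
multiplication by the value $\ell_\zeta(\alpha)$ of this character. Put
$$
M(\alpha;z)=\biggl| \frac{\Gamma(1+\alpha)\,\Gamma(z-\alpha)}
{z\,\Gamma(1-\alpha)\,\Gamma(\bar z+1+\alpha)} \biggr|.
$$

\begin{prop} \label{spectrum}
For almost every $\zeta$ there are $z_1,\dots,z_n$ with $\re z_j \ge \frac12$ such
that $|\ell_\zeta(\alpha)|=\prod_{j=1}^nM(\alpha;z_j)$ for
$-1<\re\alpha<\frac12$.
\end{prop}

\pf
Let $e(\alpha)=\A(1-\alpha)^{-n}\ell_\zeta(\alpha)$ and
$e^*(\alpha)=\overline{e(\bar\alpha)}$. These are the symbols of $\hat Q_\alpha$
and $\hat Q_\alpha^t$. They are holomorphic, with at most polynomial growth on
closed substrips. Since $V$ is positive and injective, $e(0)>0$ almost
everywhere.

Let $f$ be a test function supported where $\Omega$ is finite, and let
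$p(\alpha)^t$ be the formal transpose with respect to $\Omega\,dX$.
Since $\A(2-\alpha)/\A(1-\alpha)=1/(\alpha(1-\alpha))$, Lemma \ref{Baxter} gives
$\hat Q_\alpha^t\,p(\alpha)^tf=(-1)^n\hat Q^t_{\alpha-1}f$ for
$0<\re\alpha<\frac12$. Let $f$ run through a countable dense set, and choose it
so that $\hat f(\zeta) \ne 0$. Dividing by $\hat f(\zeta)$ and conjugating, we find
$$
e(\alpha-1)=P(\alpha)e(\alpha), \qquad 0<\re\alpha<\tfrac12,
$$
where $P$ is a polynomial with leading term $(-1)^n\alpha^{2n}$.
By (\ref{inversion}) at the point $\alpha-1$,
$$
P(\alpha)e(\alpha)e^*(-\alpha)=e(0),
$$
and this extends to $|\re\alpha|<\frac12$. So $P$ has no roots in this strip and
is positive on the imaginary axis. Therefore
$P(\alpha)=\prod_j(z_j-\alpha)(\bar z_j+\alpha)$ with $\re z_j \ge \frac12$, and
$e(0)=\prod_j|z_j|^{-2}$.

The function $\prod_j\Gamma(z_j-\alpha)/\Gamma(\bar z_j+1+\alpha)$ satisfies the
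same difference equation as $e$, and has no zeros or poles for
$-1<\re\alpha<\frac12$. The ratio of $e$ to this function extends to an entire
function of period $1$ and polynomial growth, so it is constant.
At $\alpha=0$ we see that the constant has modulus $\prod_j|z_j|^{-1}$.
\qed

\section{The Exclusion Principle and the Upper Bound} \label{upper}

\subsection{The Hole Density as a Laplacian}

Let $\alpha^\flat=\alpha$ if $\re\alpha \le \frac12$, and
$\alpha^\flat=1-\bar\alpha$ otherwise. For a probability measure $\rho$ with
$\int\epsilon\,d\rho<\infty$, and for $-1<\re\alpha<2$, define
$$
q_{\rho,\tau}(\alpha)=\int\log M(\alpha^\flat;\tfrac12+iv)\,d\rho(v)
+\tau\,|\re\alpha-\tfrac12|.
$$

\begin{lem} \label{Laplacian}
The distributional Laplacian of $q_{\rho,\tau}$ is the measure $2\pi\hole$,
placed on the line $\alpha=\frac12+iu$.
\end{lem}

\pf
The function is harmonic off this line. For $z=\frac12+iv$ write
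$$
\log M(\alpha;z)=-\log|z-\alpha|+\log\biggl|
\frac{\Gamma(1+\alpha)\Gamma(z+1-\alpha)}
{z\,\Gamma(1-\alpha)\Gamma(\bar z+1+\alpha)} \biggr|.
$$
The first term is symmetric about the line and contributes $-2\pi\delta(u-v)$.
The second is smooth up to the line, where its derivative in $\re\alpha$ is
$\frac12(\K_0(u)-\K(u-v))$. After reflection it contributes $\K(u-v)-\K_0(u)$.
The term with $\tau$ contributes $2\tau$.
\qed

The same decomposition shows that a family of functions $q_{\rho,\tau}$ with
$\tau$ and $\int\epsilon\,d\rho$ bounded is bounded in $W^{1,1}_{loc}$, hence
precompact in $L^1_{loc}$. The measures $\hole$ of such a family have locally
bounded variation.

\subsection{Adding One Wheel}

Let $\Sigma=\{-\frac12<\re\alpha<\frac32\}$. On $\BB H^{n+1}$ let $\one_r$ be the
indicator of the set where $|X_1| \ge e^{-r}$ and $|X_{n+1}| \le e^r$.
The point of the next estimate is that $f$ is arbitrary and the constant does not
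depend on $n$.

\begin{prop} \label{layer}
There is a continuous function $C(\alpha)>0$ on $\Sigma$, independent of $n$ and
$r$, such that for $\sigma=2\re\alpha-1 \ne 0$ and all $f \in {\cal L}_n$,
$$
\|\one_r\Lambda_\alpha f\| \le C(\alpha)\,|\sigma|^{-1/2}e^{|\sigma|r}\,
\|Q_{\alpha^\flat}f\|.
$$
\end{prop}

\pf
By (\ref{J}) and the normality of $Q_\alpha$ we may assume that $\sigma>0$.
Put $w_b(X,Z)=(N(X)/N(X-Z))^b$. Take $\theta=\theta'=\frac12$, $Y_0=Z$ and
$Y_0'=Z'$ in (\ref{ex1}), and integrate against $f_1(Y)\Omega(Y)$ and
$f_2(Y')\Omega(Y')$. Then average over $Z$ and $Z'$ in the ball of radius $\delta$
about the origin. Denoting averages by $\langle\,\cdot\,\rangle$, we get
\begin{multline} \label{averaged}
\int \langle w_{\alpha+\frac12}(X_1,Z) \rangle
\langle w_{\beta+\frac12}(X_1,Z') \rangle\,
\Lambda_\alpha f_1 \cdot \Lambda_\beta f_2\;\Omega\,dX \\
=\A(\alpha+\tfrac12)\A(\beta+\tfrac12)\A(3-\alpha-\beta)
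\int H(W_1)\,Q_{1-\beta}f_1 \cdot Q_{1-\alpha}f_2\;\Omega\,dW,
\end{multline}
where
$$
H(W)=\bigl\langle [Z,Z']^{\alpha+\beta-1}\,
w_{\frac32-\beta}(W,Z)\,w_{\frac32-\alpha}(W,Z') \bigr\rangle.
$$
We claim that $|H| \le C\delta^{-2\re(\alpha+\beta-1)}$ for $\re\alpha,\re\beta$ in
a compact subset of $[\frac12,\frac32)$. By scaling we may take $\delta=1$.
For $|W| \ge 2$ the factors $w$ are bounded. For $|W| \le 2$ we integrate first
over $Z'$, where the two exponents add up to $\re\beta+\frac12<2$, and then over
$Z$. This proves the claim.

So the right side of (\ref{averaged}) is holomorphic for
$\frac12<\re\alpha,\re\beta<\frac32$. For $\alpha=\beta$ and $f_1=f_2 \ge 0$ the
left side is a Laplace transform of a positive measure, so by Landau's theorem it
converges for $\frac12<\alpha<\frac32$. By the Cauchy--Schwarz inequality and
analytic continuation, (\ref{averaged}) holds in the whole range and for all
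$f_1,f_2 \in {\cal L}_n$.

Now take $\beta=\bar\alpha$, $f_1=f$, $f_2=\bar f$ and $\delta=ce^{-r}$.
If $c$ is small enough, locally uniformly in $\alpha$, then
$|\langle w_{\alpha+1/2}(X_1,Z) \rangle| \ge \frac12$ for $|X_1| \ge e^{-r}$.
Since $|\A(2-\sigma)| \le C/\sigma$, the estimate follows.
\qed

\subsection{Proof of the Upper Bound}

\begin{thm} \label{upper-thm}
If $n \to \infty$ along a sequence and $R_n/n \to \tau<\infty$, then for every
$h \in (-\log4,h_c)$,
$$
\limsup \frac1n\log E_n(R_n) \le \tau{\cal F}(h)-h.
$$
\end{thm}

\pf
Write $E_n=E_n(R_n)$. Passing to a subsequence, we may assume that
$\frac1n\log E_n$ converges to a finite limit. Dilate the shell so that it is
symmetric under inversion, and let $r=\frac12R_n+1$.

We first choose a state. By (\ref{E}) there is an $f$ with $\|f\|_{\cal S}=1$ and
$\|\one f\|^2 \ge E_n/2$. Let $\eta$ be a smooth function on $\BB H$ which equals
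$1$ on the shell, is supported in $e^{-r} \le |X| \le e^r$, and satisfies
$0 \le \eta \le 1$ and $|\grad\eta| \le C/|X|$.
Let $\phi$ be $\eta(X_1)\eta(X_n)f$, normalized in ${\cal L}_n$.
By Hardy's inequality $\|\phi\|^2_{\cal S} \le C/E_n$.
Since $V=\iota\iota^*$, this implies
$\int_\Theta|\hat\phi(\zeta)|^2/\ell_\zeta(0) \le C/E_n$.
Regard $|\hat\phi|^2$ as a probability density on $\Theta$. Then with probability
at least $\frac12$,
\begin{equation} \label{typical}
\ell_\zeta(0) \ge E_n/C.
\end{equation}

Next we construct an analytic function. Let $\eta_1$ be the multiple of the
indicator of $\{|X| \le e^r\}$ that has integral one, and put
$$
\phi^\sharp(X_1,\dots,X_{n+1})
=\phi(X_1,\dots,X_n)\,N(X_{n+1}-X_n)\,\eta_1(X_{n+1}).
$$
Then $\one_r\phi^\sharp=\phi^\sharp$ and $\|\phi^\sharp\| \le Ce^{-r}$.
The operator $\one_r\Lambda_\alpha$ is bounded for $\re\alpha \ne \frac12$ by
Proposition \ref{layer}, and then on the whole of $\Sigma$ by H\"older's
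inequality. So $G(\alpha)=(\one_r\Lambda_\alpha)^*\phi^\sharp$ is an
antiholomorphic function on $\Sigma$ with values in ${\cal L}_n$, and
$G(0)=V\phi$. Using its power series, we can choose $\hat G(\alpha)(\zeta)$ to be
antiholomorphic for almost every $\zeta$. By duality, Proposition \ref{layer}
gives
$$
\int_\Theta \frac{|\hat G(\alpha)(\zeta)|^2}{|\ell_\zeta(\alpha^\flat)|^2}
\le C\cdot C(\alpha)^2\,|\sigma|^{-1}e^{2(|\sigma|-1)r}.
$$
Put
$$
v_n(\alpha)=\frac1n\log\biggl| \frac{\hat G(\alpha)(\zeta)}{\hat\phi(\zeta)} \biggr|,
\qquad
q_n(\alpha)=\frac1n\log|\ell_\zeta(\alpha^\flat)|+(|\sigma|-1)\frac rn.
$$
The function $v_n$ is subharmonic on $\Sigma$, and $v_n(0)=q_n(0)$.
By Markov's inequality we can fix a point $\zeta$ at which (\ref{typical}) and
Proposition \ref{spectrum} hold, and
$$
\int_\Sigma e^{2n(v_n-q_n)}\,
\frac{|\sigma|\;d^2\alpha}{C(\alpha)^2(1+|\alpha|)^3} \le C.
$$
Since $2nx_+ \le |\sigma|e^{2nx}+\log_+(1/|\sigma|)$, we obtain
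\begin{equation} \label{below}
(v_n-q_n)_+ \to 0 \qquad \text{in $L^1_{loc}(\Sigma)$}.
\end{equation}

Now we identify $q_n$. For fixed $\alpha$ with $-1<\re\alpha<\frac12$, the
function $\log M(\alpha;z)$ is harmonic in $\re z \ge \frac12$ and grows
logarithmically. So it is the Poisson integral of its boundary values.
Let $\rho_n$ be the average of the harmonic measures of the points
$z_1,\dots,z_n$, and let $\tau_n=2r/n$. Then
$$
q_n=q_{\rho_n,\tau_n}-\frac{\tau_n}2, \qquad
\int\epsilon\,d\rho_n=-\frac1n\log\ell_\zeta(0) \le -\frac1n\log E_n+o(1).
$$
Passing to a subsequence, we may assume that $q_n \to q$ in $L^1_{loc}(\Sigma)$.
The convergence is locally uniform in the left half $\re\alpha<\frac12$, where
these functions are harmonic.

By (\ref{below}) and the sub-mean value inequality, the $v_n$ are locally
uniformly bounded above, and $v_n(0)$ is bounded. By the compactness theorem for
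subharmonic functions (\cite{H}, Theorem 4.1.9), a subsequence converges in
$L^1_{loc}$ to a subharmonic function $v$, and $v(0) \ge \lim v_n(0)=q(0)$.
Also $v \le q$ by (\ref{below}). The maximum principle gives $v=q$ in the left
half. As $q$ is symmetric under $\alpha \mapsto 1-\bar\alpha$,
$$
q(\alpha)=\max\bigl( v(\alpha),v(1-\bar\alpha) \bigr)
\quad \text{almost everywhere}.
$$
Hence $q$ is subharmonic on $\Sigma$. This is the exclusion principle.

By Lemma \ref{Laplacian} and the remark after it, the hole densities $\hole_n$ of
$(\rho_n,\tau_n)$ converge vaguely to a nonnegative measure.
So $\liminf\int\chi_+d\hole_n \ge 0$ for the solution $\chi$ of Proposition
\ref{equation}. Now (\ref{duality}) gives
$h-\int\epsilon\,d\rho_n \le \tau{\cal F}(h)+o(1)$, and the theorem follows.
\qed

\section{Wave Packets and the Lower Bound} \label{lower}

\subsection{Norm and Momentum of a Wave Packet}

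In this subsection $n$ is fixed and constants may depend on it.
Let $F(s)$ be a symmetric function, holomorphic near $|\re s_j| \le \frac34$, with
Gaussian decay there. Put
$$
\mu(s)=\prod_{j \ne k}\frac1{\mathsf b(s_j-s_k)}
=\prod_{j<k}(s_j-s_k)^2\bigl( (s_j-s_k)^2-1 \bigr), \qquad
\Psi_F=\int_{(i\BB R)^n}F(s)\mu(s)\Phi_s\,\frac{ds}{(2\pi i)^n}.
$$
Let $\vec P=\grad_1+\dots+\grad_n$ be the generator of translations, and let
$F_1(s)=F(s)\prod_jc_n(s_j)$.

\begin{prop} \label{packet}
We have $\Psi_F \in {\cal L}_n$ and, with $u'=(u_2,\dots,u_n)$,
\begin{align*}
\|\Psi_F\|^2 &= \frac{n!}{(2\pi)^n}\int_{\BB R^n}|F_1(iu)|^2\mu(iu)\,du, \\
\int|\vec P\tilde\Psi_F|^2dX &= \frac{4n \cdot n!}{(2\pi)^n}\int_{\BB R^n}
|F_1(\tfrac12+iv,iu')|^2\mu(iu')\prod_{j=2}^ne^{\epsilon(v-u_j)}\,dv\,du'.
\end{align*}
\end{prop}

\pf
Fix $0<\delta<\min(\frac1{12},\frac1n)$, and let $F_1^*(s)=\overline{F_1(\bar s)}$.
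The function $F_1$ is holomorphic for $-\frac12<\re s_j \le \frac34$.
We may shift the contours in the definition of $\Psi_F$ within
$|\re s_j|<\frac12$. So for $Z \ne 0$, Proposition \ref{overlap} gives
\begin{multline*}
S(Z):=\int\tilde\Psi_F(X)\overline{\tilde\Psi_F(X-Z)}\,dX \\
=\iint F_1(s)F_1^*(s')\mu(s)\mu(s')\prod_{j,k}\mathsf b(s_j+s_k')\,
N(Z)^{\sum(s_j+s_j')}\frac{ds\,ds'}{(2\pi i)^{2n}},
\end{multline*}
where $\re s_j=\frac12-2\delta$ and $\re s_k'=-\frac12+\delta$.

For $s$ with distinct entries, move the variables $s_k'$ one at a time to the
line $\re s_k'=\frac12+3\delta$. We cross simple poles at $s_k'=-s_j$ and
$s_k'=1-s_j$. The residues of $-\mathsf b$ at $0$ and $1$ are $1$ and $-\frac12$.
No index $j$ is used twice, because $\mu(s')$ vanishes when two of its arguments
differ by $0$ or $\pm1$. The resulting terms have at most double poles along
$s_j=s_k$, and these are cancelled by $\mu(s)$. So each term is integrable in $s$.

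A residue at $-s_j$ contributes a factor of size $1$, a residue at $1-s_j$ a
factor of size $N(Z)$, and a remaining integral a factor of size
$N(Z)^{1+\delta}$. Hence, as $Z \to 0$,
$$
S(Z)=S_0-S_1N(Z)+O\bigl( N(Z)^{1+\delta} \bigr).
$$
Here $S_0$ comes from the $n!$ ways of matching each $s_k'$ with some $-s_j$, and
$S_1$ from the same matchings with one pole shifted by $1$. Using
$1/(\mathsf b(t)\mathsf b(-1-t))=-t(1+t)$ and writing $s''=(s_2,\dots,s_n)$, we
find
\begin{align*}
S_0&=n!\int F_1(s)F_1^*(-s)\mu(s)\frac{ds}{(2\pi i)^n}, \\
S_1&=\frac{n\cdot n!}2\int F_1(s)F_1^*(1-s_1,-s'')\mu(s'')
\prod_{k=2}^n(s_1-s_k)(1+s_k-s_1)\frac{ds}{(2\pi i)^n}.
\end{align*}
In $S_0$ move all contours to the imaginary axis. In $S_1$ do the same for $s''$,
and move $s_1$ to $\re s_1=\frac12$. Then $S_0$ and $8S_1$ are the two expressions
in the statement.

It remains to interpret them. With contours $\re s_j=-\delta$, Proposition
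\ref{overlap} shows that
$\int|\tilde\Psi_F(X)\tilde\Psi_F(X-Z)|dX \le CN(Z)^{-2n\delta}$, which is locally
integrable in $Z$. So the averages of $\tilde\Psi_F$ over translations in small
balls are square integrable, and their squared norms are averages of $S$.
These norms are bounded, and the averages converge to $\tilde\Psi_F$ almost
everywhere. By Fatou's lemma $\tilde\Psi_F \in L^2$, and then $S_0=\|\Psi_F\|^2$.
The radial function $S$ is the Fourier transform of the spectral measure of the
translations in the state $\tilde\Psi_F$. The second moment of this measure is
therefore finite and equal to $8S_1$.
\qed

\subsection{The Choice of the Amplitude}

Let $(\rho,\tau)$ be admissible. Then $\hole$ is a bounded function. After an
arbitrarily small increase of $\tau$, it is also bounded below by a positive
constant, and we assume this. Constants may now depend on $\rho$ and $\tau$, but
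not on $n \ge 2$. Put
$$
q(s)=q_{\rho,\tau}(\tfrac12+s)+\frac12\int\epsilon\,d\rho, \qquad
D(u)=\log\bigl( u^2(u^2+1) \bigr), \qquad U=D*\rho.
$$
The function $q$ is $O(\log(2+|s|))$ for $|\re s| \le 1$.
From the definition of $M$,
\begin{equation} \label{q-values}
2q(iu)=\epsilon(u)-U(u), \qquad
2q(\pm\tfrac12+iu)=\tau-(\epsilon*\rho)(u).
\end{equation}

\begin{lem} \label{amplitude}
There is a function $f_n$, holomorphic for $|\re s|<1$, such that
$$
\log|f_n(s)| \le nq(s)+C\log n, \qquad
\int\log|f_n(iu)|\,d\rho(u) \ge n\int q(iu)\,d\rho(u)-C\log n.
$$
\end{lem}

\pf
The function $\mathsf g(s)=\log|\tan\frac\pi4s|$ is negative in the strip,
increases with $|\im s|$, and tends to zero exponentially fast.
By Lemma \ref{Laplacian}, the difference $q(s)-\int\mathsf g(s-iu)\hole(u)du$ is
harmonic. Let it be the real part of a holomorphic function $H$.
Cut $\BB R$ at points $u_j$, $j \in \BB Z$, into intervals of $\hole$-mass $1/n$.
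Their lengths are comparable to $1/n$. Put
$$
f_n(s)=e^{nH(s)}\prod_j\Bigl( \pm i\tan\frac\pi4(s-iu_j) \Bigr),
$$
with signs chosen so that the factors tend to $1$.

For the upper bound, compare each term $\mathsf g(s-iu_j)$ with the $\hole$-average
over the adjacent interval that lies farther from $\im s$. Only the interval
containing $\im s$ is left out, and its contribution is $O(\log n)$.
For the lower bound use the nearer adjacent intervals. Only the two points $u_j$
on either side of $u=\im s$ are left out. Their terms have $\rho$-mean
$O(\log n)$, because $\rho$ has a bounded density.
\qed

We take $F(s)=\prod_jf(s_j)$, where $f(s)=e^{s^2}f_n(s)$. Note that
$$
|c_n(iu)|^2=e^{(1-n)\epsilon(u)}, \qquad |c_n(\tfrac12+iu)|^2=e^{\epsilon(u)}.
$$
Let $w(u)=|f(iu)c_n(iu)|^2$. By (\ref{q-values}) and Lemma \ref{amplitude},
\begin{gather}
w(u) \le n^Ce^{-nU(u)-u^2}, \qquad
\int\log w\,d\rho \ge -n\int U\,d\rho-C\log n, \label{w} \\
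|f(\tfrac12+iv)c_n(\tfrac12+iv)|^2 \le n^Ce^{n\tau-n(\epsilon*\rho)(v)-v^2}.
\label{w-shift}
\end{gather}

\subsection{A Logarithmic Gas}

For $p \in \{n-1,n\}$ let $\BB E_p$ denote the expectation for the probability
measure on $\BB R^p$ with density proportional to
$$
\mu(iu)\prod_jw(u_j)=\exp\Bigl( \sum_{j<k}D(u_j-u_k) \Bigr)\prod_jw(u_j).
$$
Let $\nu=\sum_j\delta_{u_j}-p\rho$, and
$$
\Xi=\sup_{v \in \BB R,\: b \ge 1/n}
\Bigl| \int\log\bigl( (u-v)^2+b^2 \bigr)\,d\nu(u) \Bigr|.
$$

\begin{lem} \label{gas}
We have $\BB E_pe^{2\Xi} \le e^{C\sqrt n\log n}$.
\end{lem}

\pf
We use $\log(u^2+b^2)=2\int_0^\infty(e^{-t}-e^{-bt}\cos ut)\,dt/t$. Let
$$
D_n(u)=\log\bigl( (u^2+n^{-2})(u^2+1) \bigr), \qquad
{\cal E}=\int_0^\infty e^{-t/n}|\hat\nu(t)|^2\frac{dt}t.
$$
Then $D \le D_n$, $0 \le D_n*\rho-U \le C/n$, and
$\frac12\iint D_n\,d\nu\,d\nu \le -{\cal E}$. Expanding the last inequality, we get
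$$
\sum_{j<k}D(u_j-u_k)-p\sum_jU(u_j) \le -\frac{p^2}2\int U\,d\rho-{\cal E}+Cn\log n.
$$
By Jensen's inequality with respect to $\rho^{\otimes p}$ and by (\ref{w}), the
logarithm of the normalizing constant is at least
$-\frac{p^2}2\int U\,d\rho-Cn\log n$. Since $|U(u)| \le C\log(2+|u|)$, the upper
bound in (\ref{w}) now gives
$$
\BB E_pe^Y \le e^{Cn\log n}, \qquad \text{where} \quad Y={\cal E}+\sum_j|u_j|.
$$
We have $\Xi \le 2\int_0^\infty e^{-t/n}|\hat\nu(t)|\,dt/t$. For $t<1/n$ use
$|\hat\nu(t)| \le t(\sum|u_j|+Cn)$, and for $t>1/n$ use the Cauchy--Schwarz
inequality. This gives
$\Xi \le \frac2n\sum|u_j|+C+C\sqrt{{\cal E}\log n}$.
So $2\Xi \le Y/\sqrt n+C\sqrt n\log n$ for large $n$, and Jensen's inequality
finishes the proof.
\qed

\begin{thm} \label{lower-thm}
If $(\rho,\tau)$ is admissible and $\tau'>\tau$, then
$$
\liminf_{n \to \infty}\frac1n\log E_n(n\tau') \ge -\int\epsilon\,d\rho.
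$$
\end{thm}

\pf
Increase $\tau$ slightly as above, keeping $\tau<\tau'$, and let $\Psi=\Psi_F$.
By Proposition \ref{packet},
$$
\frac{\int|\vec P\tilde\Psi|^2dX}{\|\Psi\|^2}=4n\,
\frac{\BB E_{n-1}\int|f(\frac12+iv)c_n(\frac12+iv)|^2\,e^{\sum_j\epsilon(v-u_j)}\,dv}
{\BB E_{n-1}\int w(v)\,e^{\sum_jD(v-u_j)}\,dv}.
$$
We have $\sum_j\epsilon(v-u_j) \le (n-1)(\epsilon*\rho)(v)+\Xi$.
By (\ref{w-shift}) and Lemma \ref{gas}, the numerator is at most $e^{n\tau+o(n)}$.
By Jensen's inequality with respect to $\rho$, the integral in the denominator is
at least $\exp(\int\log(w/\rho)\,d\rho+\sum_jU(u_j))$. Replacing $U$ by
$D_n*\rho$, we see that $\sum_jU(u_j) \ge (n-1)\int U\,d\rho-2\Xi-C$.
By (\ref{w}) and Lemma \ref{gas}, the denominator is at least $e^{-o(n)}$. Thus
$$
\int|\vec P\tilde\Psi|^2dX \le e^{n\tau+o(n)}\|\Psi\|^2.
$$

Apply Hardy's inequality in $X_j$, keeping the differences $X_k-X_j$ fixed.
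This gives $\||X_j|^{-1}\Psi\|^2 \le e^{n\tau+o(n)}\|\Psi\|^2$ for every $j$.
The function $J\Psi$ is the packet with amplitude $F(-s)$, which satisfies the same
estimates for the reflected density. So the same bound holds for
$\||X_j|\Psi\|^2$. Let $\one$ be the indicator of the set where all $X_j$ lie in
the shell $e^{-n\tau'/2} \le |X| \le e^{n\tau'/2}$. By Chebyshev's inequality,
$\|\one\Psi\|^2 \ge \frac12\|\Psi\|^2$ for large $n$.

Let $\Psi'$ be the packet with amplitude $F(s)\prod_j(\frac14-s_j^2)$.
Then $V\Psi'=\Psi$ by (\ref{V-eigen}). By Proposition \ref{packet} and Lemma
\ref{gas},
$$
\frac{\|\Psi'\|^2}{\|\Psi\|^2}=\BB E_ne^{2\sum_j\epsilon(u_j)}
\le e^{2n\int\epsilon\,d\rho+o(n)}.
$$
Finally, the Cauchy--Schwarz inequality for the positive operator $V$ gives
$$
\tfrac14\|\Psi\|^4 \le |\langle\one\Psi,V\Psi'\rangle|^2
\le \langle\one\Psi,V\one\Psi\rangle\langle\Psi',V\Psi'\rangle
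\le E_n(n\tau')\,\|\Psi\|^3\|\Psi'\|,
$$
and the theorem follows.
\qed

\section{The Scaling Dimension} \label{conclusion}

\subsection{Summation over the Number of Wheels}

\noindent {\it Proof of Theorem \ref{main}.}
Let $(\rho,\tau)$ be admissible, let $\tau'>\tau$, and take
$n=\lfloor R/\tau' \rfloor$. By Lemma \ref{trace},
${\cal Z}_L(g,R) \ge e^{hLn}E_n(n\tau')^L$. Also ${\cal Z}_L \ge 1$.
So Theorem \ref{lower-thm} gives, for every $h$,
$$
\liminf_{L,R \to \infty}\frac1{LR}\log{\cal Z}_L(g,R) \ge \max(0,{\cal F}(h)).
$$
By Proposition \ref{equation}, this is the required lower bound for $g<g_c$, and
it proves the assertion for $g>g_c$.

Now let $h<h_c$. Choose $h'$ with $\max(h,-\log4)<h'<h_c$, and
$0<\delta<h'-h$. We claim that there is a constant $C_\delta$ such that, for all
$n \ge 1$ and $R>0$,
$$
E_n(R) \le C_\delta\,e^{-(h'-\delta)n+({\cal F}(h')+\delta)R}.
$$
Otherwise the ratio of $E_n(R)$ to this exponential tends to infinity along some
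sequence. Since $E_n(R) \le 4^n$, along this sequence $n \to \infty$ and $R/n$ is
bounded. This contradicts Theorem \ref{upper-thm}.

By the claim and Lemma \ref{trace},
$$
{\cal Z}_L(g,R) \le 1+C^R\bigl( C_\delta e^{({\cal F}(h')+\delta)R} \bigr)^{L-4}
\sum_{n \ge 1}\bigl( Ce^{4h}e^{-(L-4)(h'-h-\delta)} \bigr)^n.
$$
The last sum is at most $1$ for large $L$. Hence
$\limsup\frac1{LR}\log{\cal Z}_L(g,R) \le {\cal F}(h')+\delta$.
Let $\delta \to 0$, and let $h'$ decrease to $\max(h,-\log4)$. The remaining
assertions follow from Proposition \ref{equation}.
\qed

\begin{rem}
By (\ref{E}), the number $4^{-n}E_n(R)$ is the best constant in the Hardy
inequality for a chain of $n$ quaternionic variables confined to a shell:
$$
\int_{1 \le |X_j| \le e^R}
\frac{|f|^2\,dX}{N(X_1)N(X_2-X_1)\cdots N(X_n-X_{n-1})}
\le 4^{-n}E_n(R)\int_{\BB H^n}|\grad_1\cdots\grad_nf|^2dX.
$$
Theorems \ref{upper-thm} and \ref{lower-thm} can thus be read without any
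reference to field theory.
\end{rem}

\subsection{Further Problems}

Theorem \ref{main} gives only the leading term in $L$, and it says nothing at
$g=g_c$. Basso and Zhong also predict the finite size corrections near $g_c$, in
terms of the $AdS_5$ sigma model. These involve the points of the joint spectrum
with $\re z_j>\frac12$, which we have swept onto the boundary line, and our
estimates are too coarse to see them.

All our integrals are taken over $\BB H$. In \cite{FL} and \cite{L} the ladder
integrals are taken instead over cycles of the form $U(2)$ in
$\BB H \otimes \BB C$, where they become operators on tensor products of unitary
highest weight representations of $U(2,2)$. It would be interesting to know
whether the operators $Q_\alpha$ and the exclusion principle have counterparts for
these cycles.

\begin{thebibliography}{GKKNS}

\bibitem[BDKKZ]{BDKKZ} B.~Basso, L.~J.~Dixon, D.~A.~Kosower, A.~Krajenbrink,
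D.~Zhong, {\em Fishnet four-point integrals: integrable representations and
thermodynamic limits}, JHEP {\bf 07} (2021), 168; arXiv:2105.10514.

\bibitem[BFKZ]{BFKZ} B.~Basso, G.~Ferrando, V.~Kazakov, D.~Zhong,
{\em Thermodynamic Bethe ansatz for biscalar conformal field theories in any
dimension}, Phys. Rev. Lett. {\bf 125} (2020), 091601.

\bibitem[BZ]{BZ} B.~Basso, D.~Zhong, {\em Continuum limit of fishnet graphs and
AdS sigma model}, JHEP {\bf 01} (2019), 002; arXiv:1806.04105.

\bibitem[BG]{BG} G.~Ben Arous, A.~Guionnet, {\em Large deviations for Wigner's law
and Voiculescu's non-commutative entropy}, Probab. Theory Related Fields
{\bf 108} (1997), 517--542.

\bibitem[CF]{CF} K.~L.~Chung, W.~H.~J.~Fuchs, {\em On the distribution of values of
sums of random variables}, Mem. Amer. Math. Soc. {\bf 6} (1951).

\bibitem[DPP]{DPP} M.~D'Eramo, G.~Parisi, L.~Peliti, {\em Theoretical predictions
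for critical exponents at the $\lambda$-point of Bose liquids}, Lett. Nuovo
Cimento {\bf 2} (1971), 878--880.

\bibitem[DKM]{DKM} S.~E.~Derkachov, G.~P.~Korchemsky, A.~N.~Manashov,
{\em Noncompact Heisenberg spin magnets from high-energy QCD: I. Baxter
$Q$-operator and separation of variables}, Nuclear Phys. B {\bf 617} (2001),
375--440.

\bibitem[DM]{DM} S.~E.~Derkachov, A.~N.~Manashov, {\em Spin chains and Gustafson's
integrals}, arXiv:1611.09593.

\bibitem[DO]{DO} S.~Derkachov, E.~Olivucci, {\em Exactly solvable magnet of
conformal spins in four dimensions}, Phys. Rev. Lett. {\bf 125} (2020), 031603;
arXiv:1912.07588.

\bibitem[FL]{FL} I.~Frenkel, M.~Libine, {\em Quaternionic analysis, representation
theory and physics}, Adv. Math. {\bf 218} (2008), 1806--1877; arXiv:0711.2699.

\bibitem[GKKNS]{GKKNS} N.~Gromov, V.~Kazakov, G.~Korchemsky, S.~Negro, G.~Sizov,
{\em Integrability of conformal fishnet theory}, JHEP {\bf 01} (2018), 095;
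arXiv:1706.04167.

\bibitem[GK]{GK} \"O.~G\"urdo\u{g}an, V.~Kazakov, {\em New integrable 4D quantum
field theories from strongly deformed planar ${\cal N}=4$ supersymmetric
Yang--Mills theory}, Phys. Rev. Lett. {\bf 117} (2016), 201602.

\bibitem[H]{H} L.~H\"ormander, {\em The analysis of linear partial differential
operators I}, Springer, 1983.

\bibitem[L]{L} M.~Libine, {\em The conformal four-point integrals, magic identities
and representations of $U(2,2)$}, arXiv:1407.2507.

\bibitem[O]{O} E.~Olivucci, {\em Hexagonalization of fishnet integrals II: overlaps
and multi-point correlators}, arXiv:2306.04503.

\bibitem[PG]{PG} V.~Pasquier, M.~Gaudin, {\em The periodic Toda chain and a matrix
generalization of the Bessel function recursion relations}, J. Phys. A {\bf 25}
(1992), 5243--5252.

\bibitem[Sk]{Sk} E.~K.~Sklyanin, {\em The quantum Toda chain}, Lecture Notes in
Phys. {\bf 226} (1985), 196--233.

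\bibitem[SW]{SW} E.~M.~Stein, G.~Weiss, {\em Fractional integrals on
$n$-dimensional Euclidean space}, J. Math. Mech. {\bf 7} (1958), 503--514.

\bibitem[UD]{UD} N.~I.~Ussyukina, A.~I.~Davydychev, {\em Exact results for three-
and four-point ladder diagrams with an arbitrary number of rungs}, Phys. Lett. B
{\bf 305} (1993), 136--143.

\bibitem[W]{W} D.~V.~Widder, {\em The Laplace transform}, Princeton University
Press, 1941.

\bibitem[Z]{Z} A.~B.~Zamolodchikov, {\em ``Fishing-net'' diagrams as a completely
integrable system}, Phys. Lett. B {\bf 97} (1980), 63--66.

\end{thebibliography}

\end{document}
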